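\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sF}{\mathcal F}
\newcommand{\sH}{\mathcal H}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fz}{\mathfrak z}
\newcommand{\p}{\partial}
\newcommand{\bp}{\overline{\partial}}
\newcommand{\sq}{\sqrt{-1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\bar}{\overline}
\renewcommand{\tilde}{\widetilde}
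\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Complex manifolds with semi-positive tensor bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the compact complex manifolds, K\"ahler or not, on which some irreducible tensor bundle of rank $>1$ and nonzero degree is semi-positive in the Finsler sense. They are exactly the manifolds with a Hermitian metric whose Chern--Ricci form is semi-definite, with kernel given by an isometric, locally free action of a complex Lie group on the universal cover. In positive degree we prove a uniformization theorem. In particular, the simply connected ones are deformations of Seifert torus bundles over Fano orbifolds. We also construct a threefold whose tangent bundle is semi-ample but not Griffiths semi-positive.
\end{abstract}

\maketitle

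{\footnotesize\textbf{MSC classes}: 53C55, 32L15, 32Q30, 53C12.}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For compact K\"ahler manifolds, semi-positivity of the tangent bundle has a well-developed structure theory. Mok \cite{Mok} uniformized the K\"ahler metrics of semi-positive bisectional curvature. Demailly--Peternell--Schneider \cite{DPS} showed that a compact K\"ahler manifold with nef tangent bundle is, up to a finite cover, a Fano fibration over a torus. Jiang--Li \cite{JL} have recently announced that the fibers are homogeneous, as conjectured by Campana--Peternell. Watanabe \cite{W} extended the fibration theorem to projective manifolds with $\Lambda^rTX$ nef for some $0<r<\dim X$. For the cotangent bundle, see \cite{Fuj,WZ,Ho}.

Much less is known without the K\"ahler assumption. Yang \cite{Yang} took up the study of compact complex manifolds with Griffiths semi-positive tangent bundle and treated the case of surfaces. In arbitrary dimension the principal result is due to Ustinovskiy, who used the Hermitian curvature flow (see \cite{Li} for recent work on Vaisman manifolds).

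\begin{theorem}[\cite{U2}]\label{ust}
Let $(X,g)$ be a compact Hermitian manifold with Griffiths semi-positive curvature. After a small deformation of $g$, the null spaces of the Chern--Ricci form define a holomorphic foliation. It is induced by an isometric, holomorphic, locally free action of a complex Lie group on the universal cover $\tilde X$.
\end{theorem}

This paper determines the exact scope of this phenomenon, and then describes the resulting manifolds globally. We weaken the hypothesis in two ways.

First, we call a vector bundle $E$ \emph{Finsler semi-positive} if the tautological line bundle $\sO_{\P(E^*)}(1)$ has a smooth metric of semi-positive curvature. (Such bundles are called semi-ample in \cite{Yang}. Here \emph{semi-ample} means that a power of $\sO_{\P(E^*)}(1)$ is globally generated.) Yang's paper raises the question whether this implies Griffiths semi-positivity. For abstract bundles the answer is now known to be negative \cite{DX}.

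Second, we replace $TX$ by any \emph{tensor bundle}, that is, a bundle associated with the frame bundle by an irreducible holomorphic representation of $GL_n(\C)$. Its \emph{degree} is the integer $d$ such that a scalar $c$ acts by $c^d$. Thus $\Lambda^rTX$ has degree $r$ and $\Omega^r_X$ has degree $-r$.

\begin{theorem}\label{main}
Let $X$ be a compact complex manifold of dimension $n\geq2$, and let $\eps=\pm1$. The following statements are equivalent.
\begin{enumerate}
\item Some tensor bundle of rank $>1$, whose degree has sign $\eps$, is Finsler semi-positive.
\item For every tensor bundle $E$, the bundle $E\otimes K_X^{-\eps m}$ is Nakano semi-positive for all large $m$.
\item There are a Hermitian metric $h$ on $X$ and a simply connected complex Lie group $L$, acting on $\tilde X$ holomorphically, isometrically and locally freely, such that $\eps\Ric(h)\geq0$ and the kernel of $\Ric(h)$ at every point is the tangent space of the $L$-orbit.
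\end{enumerate}
\end{theorem}

\noindent The theorem is false for tensor bundles of rank one, and it is false if ``semi-positive'' is replaced by ``nef'' (Example \ref{sharp}).

In positive degree we have the following uniformization theorem. It applies in particular when $TX$, or $\Lambda^rTX$ for some $0<r<n$, is Griffiths or Finsler semi-positive. By a \emph{Seifert torus bundle} over a complex orbifold $Z$ we mean a complex manifold with a holomorphic, locally free action of a compact complex torus, with quotient $Z$.

\begin{theorem}\label{unif}
Suppose $X$ satisfies the conditions of Theorem \ref{main} with $\eps=1$, and let $q$ be the rank of $\Ric(h)$.
\begin{enumerate}
\item $\pi_1(X)$ is a cocompact lattice in a Lie group with finitely many components.
\item $\tilde X$ is diffeomorphic to $\R^N\times\Sigma$, where $\Sigma$ is a compact manifold with a locally free action of a compact connected Lie group whose quotient is a Fano orbifold of dimension $q$.
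\item If $X$ is simply connected, then arbitrarily small deformations of $X$ are Seifert torus bundles over Fano orbifolds.
\end{enumerate}
Conversely, every Seifert torus bundle of dimension $\geq2$ over a Fano orbifold satisfies the conditions of Theorem \ref{main} with $\eps=1$.
\end{theorem}

The next corollary carries the criteria of \cite[Theorem~1.2]{Yang} involving $K_X$ and $c_1^n$ over to this setting.

\begin{corollary}\label{chern}
Suppose $X$ satisfies the conditions of Theorem \ref{main}. Then $K_X^{-\eps}$ is ample if and only if it is big, if and only if some Chern number of $X$ is nonzero.
\end{corollary}

In negative degree we obtain a non-K\"ahler version, for forms of any intermediate degree, of the fibration theorems in \cite{Fuj,Ho}.

\begin{corollary}\label{iitaka}
Let $X$ be a compact complex manifold such that $\Omega^r_X$ is globally generated for some $0<r<\dim X$. Then all fibers of the Iitaka fibration, with their reduced structure, are smooth Chern-flat manifolds, and all are covered by the same complex Lie group.
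\end{corollary}

Even for the tangent bundle itself, our hypothesis is strictly weaker than that of Theorem \ref{ust}.

\begin{theorem}\label{counter}
In every dimension $n\geq3$ there is a compact complex manifold whose tangent bundle is semi-ample but admits no Griffiths semi-positive metric.
\end{theorem}

There is thus no semi-positive metric on $TX$ from which to start the Hermitian curvature flow. Our substitute is a scalar equation which moves a metric conformally, together with a lower bound for its curvature. We say that a smooth $(1,1)$-form $S$ \emph{dominates} a Hermitian metric $g$ if $dS=0$, $S\geq0$ and
\begin{equation}\label{dom}
R^g(\xi,\bar\xi,\eta,\bar\eta)+S(\xi,\bar\xi)\,|\eta|_g^2\geq0\qquad\text{for all }\xi,\eta .
\end{equation}

\begin{theorem}\label{flow}
Let $S_0$ dominate $g$ on a compact complex manifold, and let $\phi$ be the short-time solution of
\begin{equation}\label{eqn}
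\frac{\p\phi}{\p t}=e^{-\phi}\tr_g\bigl(S_0+\sq\p\bp\phi\bigr),\qquad \phi|_{t=0}=0 .
\end{equation}
Then $S_t=S_0+\sq\p\bp\phi$ dominates $h_t=e^\phi g$. For $t>0$ it has constant rank, and its kernel is a holomorphic subbundle of $TX$, parallel for the transposed Chern connection of $h_t$.
\end{theorem}

Several ideas are borrowed. The transposed connection, its use with Bony's maximum principle, and its relation to Killing fields are from \cite{U1,U2}. Deforming a semi-positive form by a heat equation to make its rank constant is a method of Ni--Tam \cite{NT} in K\"ahler geometry. The weighted Bochner formula in Section \ref{sunif} is a foliated version of Futaki's \cite{Fut}, and the rational approximation there follows Haefliger--Salem \cite{HS}. We do not treat nef bundles, nor do we determine which Fano orbifolds occur when $TX$ itself is semi-positive.

Section \ref{sback} fixes notation and lists the results we quote. Section \ref{sdirect} uses direct images to produce a dominating form, and Section \ref{sflow} proves Theorem \ref{flow}. Theorem \ref{main} and the two corollaries are proved in Section \ref{smain}, Theorem \ref{unif} in Section \ref{sunif}, and Theorem \ref{counter} in Section \ref{sex}. The local computations are in the Appendix.

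\section{Background materials}\label{sback}

Manifolds are connected, and $TX$ is the holomorphic tangent bundle. We write $\P(E^*)$ for the bundle of lines in $E^*$. The Chern connection $\nabla$ of a Hermitian metric $h$, its torsion and its curvature are given by
\[
\nabla_i\p_k=\Gamma^p_{ik}\p_p,\quad \Gamma_{ik}^p=h^{p\bar q}\p_ih_{k\bar q},\quad T^p_{ik}=\Gamma^p_{ik}-\Gamma^p_{ki},\quad R_{i\bar jk}{}^p=-\p_{\bar j}\Gamma^p_{ik}.
\]
We put $R_{i\bar jk\bar\ell}=R_{i\bar jk}{}^ph_{p\bar\ell}$. The Chern--Ricci form $\Ric(h)=-\sq\p\bp\log\det h$ has components $R_{i\bar jk}{}^k$. Real $(1,1)$-forms are identified with Hermitian forms, and $[\,\cdot\,]$ denotes a class modulo $\sq\p\bp C^\infty(X,\R)$.

Nakano semi-positivity implies Griffiths semi-positivity, which implies Finsler semi-positivity. Griffiths semi-positivity passes to pull-backs, tensor products and quotients.

\begin{definition}
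The \emph{transposed Chern connection} $D$ on $TX$ is defined by
\[
D_i\p_k=\Gamma^p_{ki}\p_p,\qquad D_{\bar j}\p_k=0 .
\]
We set $\Box=\frac12h^{i\bar j}(D_iD_{\bar j}+D_{\bar j}D_i)$, acting on sections of $T^*X\otimes\bar{T^*X}$.
\end{definition}

\noindent In general $D$ does not preserve $h$. For vector fields of type $(1,0)$,
\begin{equation}\label{transp}
\nabla_\xi\eta=D_\eta\xi+[\xi,\eta].
\end{equation}
If $V$ is a holomorphic vector field, the Lie derivative $\mathcal L_Vh$ has components $V^k\p_kh_{i\bar j}+h_{p\bar j}\p_iV^p=h_{p\bar j}D_iV^p$. Therefore
\begin{equation}\label{killing}
DV=0\iff V\text{ is holomorphic, and }\operatorname{Re}V,\ \operatorname{Im}V\text{ are Killing fields.}
\end{equation}

\begin{lemma}\label{comp}
\begin{enumerate}
\item The curvature of $D$ has no $(0,2)$-part, and
\[
R^D(\p_i,\p_{\bar j})\p_k=R_{k\bar ji}{}^p\p_p,\qquad R^D(\p_i,\p_j)\p_k=(\nabla_kT^p_{ij})\p_p .
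\]
Moreover $\nabla_{\bar\ell}T^p_{ij}=R_{j\bar\ell i}{}^p-R_{i\bar\ell j}{}^p$.
\item Let $S$ be a closed real $(1,1)$-form, and put $A_k^p=-\frac12h^{i\bar j}R_{k\bar ji}{}^p$. Then
\[
\p_k\p_{\bar\ell}\tr_hS=\Box S_{k\bar\ell}+A_k^pS_{p\bar\ell}+\bar{A_\ell^q}S_{k\bar q}+R_{k\bar\ell i}{}^ph^{i\bar q}S_{p\bar q}.
\]
\end{enumerate}
\end{lemma}

\begin{proof} See the Appendix. \end{proof}

\begin{theorem}[{\cite[Th\'eor\`eme~3.1]{Bony}}]\label{bony}
Let $Y_0,Y_1,\dots,Y_m$ be smooth real vector fields, and let $f\geq0$ be a smooth function with $(Y_0+\sum_{a\geq1}Y_a^2)f\leq0$. If $f$ vanishes at one point of an integral curve of some $Y_a$ with $a\geq1$, then it vanishes on that curve.
\end{theorem}

A tensor on a foliated manifold is \emph{basic} if it is locally pulled back from the space of leaves. A transversally K\"ahler foliation of complex codimension $q$ is \emph{homologically orientable} if its basic de Rham cohomology in degree $2q$ is nonzero.

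\begin{theorem}[{\cite[\S3]{EK}}]\label{ek}
Consider a homologically orientable, transversally K\"ahler foliation of a compact manifold, with transversal Ricci form $\rho$.
\begin{enumerate}
\item For every real basic function $F$, there is a transversal K\"ahler metric with Ricci form $\rho-\sq\p\bp F$.
\item If $\rho$ is transversally positive, every $\bp$-closed basic $(0,2)$-form is $\bp$ of a basic $(0,1)$-form.
\end{enumerate}
\end{theorem}

\noindent Part (2) combines the basic Hodge theory of \cite{EK} with Bochner's vanishing of holomorphic forms. We also use the foliated Myers theorem \cite{He}. It says that for a Riemannian foliation with a complete bundle-like metric, whose transversal Ricci curvature has a positive lower bound, the distances between leaves are uniformly bounded.

A \emph{Fano orbifold} is a compact complex orbifold with a Hermitian metric of positive Chern--Ricci form. A point is allowed.

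\section{Direct images and tensor bundles}\label{sdirect}

\begin{lemma}\label{bern}
If $E$ is a Finsler semi-positive bundle on a complex manifold $X$, then $\det E$ and $E\otimes\det E$ are Nakano semi-positive.
\end{lemma}

\begin{proof}
Let $r$ be the rank of $E$. For $j=0,1$, the bundle $S^jE\otimes\det E$ is the direct image of $K_{\P(E^*)/X}\otimes\sO(r+j)$, and so carries a globally defined $L^2$ metric. By Berndtsson's theorem \cite[Theorem~1.2]{Bo}, the $L^2$ metric defined by a semi-positive line bundle is Nakano semi-positive when the total space is K\"ahler. The assertion is local on $X$, and over a small ball $\P(E^*)$ is the product of the ball with $\P^{r-1}$.
\end{proof}

\begin{proposition}\label{reduce}
Assume condition (1) of Theorem \ref{main}. Then there is a Hermitian metric $g$ on $X$ dominated by a form $S_0$ with $[S_0]=\eps m[\Ric(g)]$ for some $m\geq1$.
\end{proposition}

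\begin{proof}
Let $E$ be the given bundle, of rank $r$ and degree $d$, and let $M=K_X^{-\eps}$. Since $\det E=K_X^{-rd/n}$ is a positive power of $M$, Lemma \ref{bern} shows that $M$ has a metric with curvature form $\theta\geq0$. It also shows that $E'=E\otimes\det E$ is Griffiths semi-positive.

Let $W$ be the representation defining $E'$. As $r>1$, the kernel of $SL_n(\C)$ on $W$ is a central subgroup $C$. Every irreducible representation of $SL_n(\C)/C$ occurs in a tensor product of copies of the faithful representation $W$ and of $W^*\cong\Lambda^{r-1}W$, and hence in a tensor power of $W$. The center acts trivially on $S^n\C^n$, so $S^n\C^n$ occurs in some $W^{\otimes j}$. Irreducible representations of $GL_n(\C)$ which agree on $SL_n(\C)$ differ by a power of the determinant. Thus $S^nTX\otimes M^b$ is a direct summand of $(E')^{\otimes j}$ for some integer $b$, and is Griffiths semi-positive.

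On $\pi:\P(T^*X)\to X$, the line bundle $\sO(n)\otimes\pi^*M^b$ is a quotient of the pull-back of this bundle. Hence $\sO(1)\otimes\pi^*M^c$ is semi-positive for every integer $c\geq b/n$. In other words, $TX\otimes M^c$ is Finsler semi-positive. Take $c\geq1$ and apply Lemma \ref{bern} again. We find that $TX\otimes M^m$ is Nakano semi-positive for $m=(n+1)c+\eps$. Dividing its metric by that of $M^m$ gives a metric $g$ dominated by $S_0=m\theta$.
\end{proof}

\section{A conformal heat flow}\label{sflow}

\begin{proof}[Proof of Theorem \ref{flow}]
Equation \eqref{eqn} is quasi-linear and strictly parabolic, so it has a smooth solution on some interval $[0,\tau]$. We write $h=h_t$ and $S=S_t$, and form $R$, $D$, $\Box$ with $h$. Let
\[
P_{k\bar\ell i\bar j}=R_{k\bar\ell i\bar j}+S_{k\bar\ell}h_{i\bar j}.
\]
Since $R_{k\bar\ell i\bar j}=e^\phi(R^g_{k\bar\ell i\bar j}-\phi_{k\bar\ell}g_{i\bar j})$, we have $P=e^\phi P|_{t=0}$. Thus
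\begin{equation}\label{Ppos}
P(\xi,\bar\xi,\eta,\bar\eta)\geq0\qquad\text{for all }t\in[0,\tau].
\end{equation}
By \eqref{eqn}, $\p_tS=\sq\p\bp\tr_hS$. Substituting $R=P-S\otimes h$ in the last term of Lemma \ref{comp}(2) gives
\begin{equation}\label{evol}
\p_tS_{k\bar\ell}=\Box S_{k\bar\ell}+B_k^pS_{p\bar\ell}+\bar{B_\ell^q}S_{k\bar q}+Q(S)_{k\bar\ell},
\end{equation}
where $B=A-\frac12(\tr_hS)\,\mathrm{Id}$ and $Q(U)_{k\bar\ell}=P_{k\bar\ell i\bar j}h^{p\bar j}h^{i\bar q}U_{p\bar q}$. We regard \eqref{evol} as a linear system $\p_tS=\mathcal AS$ with given smooth coefficients. In a unitary frame diagonalizing $U$, we have $Q(U)_{k\bar\ell}=\sum_aP_{k\bar\ell a\bar a}U_{a\bar a}$. By \eqref{Ppos}, $U\geq0$ implies $Q(U)\geq0$.

\smallskip
\noindent\emph{Step 1: $S\geq0$.} Choose $C$ with $Cg>\mathcal Ag$ on $X\times[0,\tau]$. For $\delta>0$, the form $U=S+\delta e^{Ct}g$ is positive at $t=0$ and satisfies $\p_tU>\mathcal AU$. Suppose that it first acquires a null vector $v\neq0$ at $(x_0,t_0)$. There $\p_tU(v,\bar v)\leq0$ and $U(v,\cdot)=0$.

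Extend $v$ to a smooth local section with $Dv=0$ at $x_0$, for the connection at time $t_0$. The function $U(v,\bar v)$ has a minimum at $x_0$, so at that point
\[
(\Box U)(v,\bar v)=h^{i\bar j}\p_i\p_{\bar j}\bigl(U(v,\bar v)\bigr)\geq0 .
\]
The terms containing $B$ vanish on $(v,\bar v)$, and $Q(U)\geq0$. Hence $\p_tU(v,\bar v)>0$, a contradiction. Letting $\delta\to0$ gives $S\geq0$. Together with \eqref{Ppos}, this shows that $S$ dominates $h$.

\smallskip
\noindent\emph{Step 2: the kernel.} Consider the function $f(v,t)=S_t(v,\bar v)\geq0$ on $TX\times(0,\tau)$. Take a local $h_t$-unitary frame depending smoothly on $t$, and let $e_1,\dots,e_{2n}$ be the real and imaginary parts of its members. Then $\Box=\sum_aD_{e_a}D_{e_a}+D_{e_0}$ for some real vector field $e_0$.

Let $Y_a$ be the $D$-horizontal lift of $e_a$ to $TX$. Then $Y_af=(D_{e_a}S)(v,\bar v)$ and $Y_a^2f=(D_{e_a}D_{e_a}S)(v,\bar v)$. The terms of \eqref{evol} containing $B$ give the derivative of $f$ along the vertical vector field $Y_B:v\mapsto Bv$. Consequently
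\[
\Bigl(\sum_{a=1}^{2n}Y_a^2+Y_0+Y_B-\p_t\Bigr)f=-Q(S)(v,\bar v)\leq0 .
\]
By Theorem \ref{bony}, for fixed $t\in(0,\tau)$ the null spaces of $S_t$ are preserved by $D$-parallel transport along the integral curves of $e_1,\dots,e_{2n}$. So $S_t$ has constant rank, and its kernel is a smooth $D$-parallel subbundle. It is holomorphic because $D^{0,1}=\bp$.
\end{proof}

\begin{proposition}\label{null}
Let $S_0$ dominate $g$ on a compact complex manifold. Then there is a metric $h$, conformal to $g$, dominated by a form $S$ of constant rank such that $\sF=\ker S$ is $D$-parallel and
\begin{equation}\label{flat}
R(\xi,\bar\zeta)=R(\zeta,\bar\xi)=0\in\operatorname{End}(TX)\qquad\text{for all }\xi\in\sF,\ \zeta\in TX .
\end{equation}
If $[S_0]=\eps m[\Ric(g)]$ for some $m\geq1$, then $[S]$ is of the same form.
\end{proposition}

\begin{proof}
Theorem \ref{flow} gives a pair $(S,h)$ with all the required properties except possibly \eqref{flat}. Let $P=R+S\otimes h$. Its trace in the last two indices is the closed semi-positive form $\Ric(h)+nS$. Hence
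\[
S'=S+\bigl(\Ric(h)+nS\bigr)\geq S
\]
also dominates $h$. If $S'$ has larger rank than $S$ at some point, we apply Theorem \ref{flow} to $(S',h)$ for a short time and obtain a new pair of larger constant rank. This step replaces $m$ by $(n+1)m+\eps\geq1$.

After at most $n$ steps we have $\ker S'=\ker S$ everywhere. For $\xi\in\sF$, the semi-positive form $P(\xi,\bar\xi,\cdot,\cdot)$ then has trace zero, so it vanishes. The Cauchy--Schwarz inequality for $P(\cdot,\cdot,\eta,\bar\eta)$ gives $P(\xi,\bar\zeta,\eta,\bar\eta)=0$ for all $\zeta$ and $\eta$. Since $S(\xi,\bar\zeta)=0$, polarization in $\eta$ and conjugation give \eqref{flat}.
\end{proof}

\section{Complex manifolds with semi-positive tensor bundles}\label{smain}

The subbundle $\sF$ of Proposition \ref{null} is integrable, because $S$ is closed. We now show that it comes from a group action (cf.\ \cite{U2}).

\begin{proposition}\label{action}
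In the situation of Proposition \ref{null}, a simply connected complex Lie group $L$ acts on $(\tilde X,h)$ holomorphically, isometrically and locally freely, and its orbits are the leaves of $\sF$.
\end{proposition}

\begin{proof}
We first prove that $\nabla_\xi T=0$ for $\xi\in\sF$. Let $\Lambda$ be the universal cover of a leaf. It is complete, since $X$ is compact. By \eqref{flat}, the pull-back of $(TX,\nabla)$ to $\Lambda$ is flat. By \eqref{transp} and the holomorphicity of $\sF$, the subbundle $T\Lambda$ is parallel in it. So this pull-back has a parallel unitary frame, necessarily holomorphic, whose first members span $T\Lambda$.

These first members are holomorphic vector fields of constant length on $\Lambda$, so their complex flows are defined for all time. Any two points of $\Lambda$ are therefore joined by a chain of entire curves, and bounded holomorphic functions on $\Lambda$ are constant. The components of $T$ in the parallel frame are bounded. They are holomorphic, because $\nabla_{\bar\xi}T=0$ by Lemma \ref{comp}(1) and \eqref{flat}. Hence they are constant, as claimed.

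Lemma \ref{comp}(1) now shows that $D$ is flat on $\sF$. Let $\fl$ be the space of $D$-parallel sections of $\sF$ over $\tilde X$. Evaluation at any point $x$ is an isomorphism $\fl\to\sF_x$. By \eqref{killing} and the integrability of $\sF$, the space $\fl$ is a complex Lie algebra of holomorphic vector fields whose real parts are Killing. Killing fields on a complete manifold are complete, so $\fl$ integrates to the required action.
\end{proof}

Below we use the fact that bounded plurisubharmonic functions on a connected complex Lie group are constant. This follows by restricting them to cosets of one-parameter subgroups.

\begin{proof}[Proof of Theorem \ref{main}]
$(1)\Longrightarrow(3)$. Propositions \ref{reduce}, \ref{null} and \ref{action} give $h$, $S$ and $L$, with
\[
\eps m\Ric(h)-S=\sq\p\bp f
\]
for some $m\geq1$ and $f\in C^\infty(X,\R)$. The left side vanishes on $\sF$. So $f$ is bounded and pluriharmonic on each orbit, and hence $L$-invariant. The metric $e^{\eps f/(mn)}h$ is again $L$-invariant, and its Chern--Ricci form is $\eps S/m$.

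$(3)\Longrightarrow(2)$. Let $\sF=\ker\Ric(h)$. By \eqref{killing}, the vector fields of the action are $D$-parallel, so $R^D$ annihilates $\sF$. By Lemma \ref{comp}(1), this implies \eqref{flat}. Give $E$ the metric induced by $h$ and a $U(n)$-invariant inner product on the defining representation. Its curvature is obtained by applying that representation to $R$. Thus its Nakano form on $TX\otimes E$ descends to $(TX/\sF)\otimes E$. The form $\eps\Ric(h)$ is positive definite on $TX/\sF$, and (2) follows by compactness.

$(2)\Longrightarrow(1)$. The tensor bundle $TX\otimes K_X^{-\eps m}$ has rank $n$ and degree $1+\eps mn$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{chern}]
If $\sF=0$, then $K_X^{-\eps}$ is positive. So it is ample and big, and $c_1^n\neq0$. If $\sF\neq0$, all Chern--Weil forms of top degree vanish by \eqref{flat}, so all Chern numbers are zero. A semi-positive line bundle with zero top self-intersection is not big, by the holomorphic Morse inequalities \cite{Dem}.
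\end{proof}

\begin{proof}[Proof of Corollary \ref{iitaka}]
Theorem \ref{main} applies with $\eps=-1$. The bundle $\det\Omega^r_X$ is a positive power of $K_X$ and is globally generated. So the Iitaka fibration is a holomorphic map $\Phi$ with connected fibers. A suitable multiple $\theta$ of the pull-back of a Fubini--Study form by $\Phi$ satisfies $\theta+\Ric(h)=\sq\p\bp f$.

On each leaf, $f$ is plurisubharmonic and therefore constant. Hence $\theta$ vanishes on the leaves, and every fiber of $\Phi$ is a union of leaves. On a fiber, $-f$ is plurisubharmonic and therefore constant. Hence $\Ric(h)$ vanishes on the regular part of the fiber, which is thus tangent to $\sF$. So the fiber has the dimension of a leaf, and is locally a finite disjoint union of plaques. Being connected, it is a single leaf. It is covered by $L$, and it is Chern-flat by the proof of Proposition \ref{action}.
\end{proof}

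\begin{example}\label{sharp}
The metrics of \cite[Section~5]{Yang} on the Hopf surfaces $H_{a,b}$ satisfy (3) with $\eps=1$ and $L=\C$. On an Inoue surface $S_M$, the metric $y^{-2}|dw|^2+y|dz|^2$, where $y=\operatorname{Im}w$, satisfies (3) with $\eps=-1$.

On a K3 surface all tensor bundles of rank one are trivial, but (3) fails by Corollary \ref{chern}. A primary Kodaira surface has nef tangent bundle \cite{DPS} and trivial canonical bundle. If it satisfied (3), then $\Ric(h)$ would vanish and $h$ would be Chern-flat. This is impossible, since a Chern-flat metric on a compact surface is K\"ahler.
\end{example}

\section{Uniformization in positive degree}\label{sunif}

In this section $(X,h,L)$ satisfies (3) with $\eps=1$. We put $\omega=\Ric(h)$, $\sF=\ker\omega$, $k=\dim L$ and $q=n-k$. Then $\omega$ is a transversal K\"ahler form for $\sF$. By \eqref{killing}, the Lie algebra $\fl$ of $L$ is the space of all $D$-parallel sections of $\sF$ on $\tilde X$. It is therefore normalized by $\Pi=\pi_1(X)$.

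Let $\bar L$ and $G$ be the closures of the images of $L$ and $\Pi\cdot L$ in the isometry group of $\tilde X$. The Lie group $G$ acts properly and holomorphically, and normalizes $\fl$. The subgroup $\bar L$ is connected and normal, and $\fl$ is an ideal in its Lie algebra $\bar\fl$. Since $X$ is compact, $\Pi$ is a cocompact lattice in $G$. Basic tensors on $X$ lift to $G$-invariant tensors on $\tilde X$.

The form $\omega$ represents $2\pi c_1(X)$, and the first task is to compare it with the first Chern class of $TX/\sF$.

\begin{proposition}\label{fano}
The foliation $\sF$ on $X$ has a transversal K\"ahler metric of positive Ricci curvature.
\end{proposition}

\begin{proof}
We may assume $q>0$. The group $G$ contains a lattice, so it is unimodular, and so is its closed normal subgroup $\bar L$. For $V\in\fl$, the map $\ad V$ sends $\bar\fl$ into $\fl$, so its real trace on $\fl$ is zero. Applying this to $\sq V$ as well, we see that its complex trace is zero. Hence, for a basis $V_1,\dots,V_k$ of $\fl$, the multivector $\sigma=V_1\wedge\dots\wedge V_k$ is $L$-invariant. Elements of $G$ multiply it by constants.

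Take holomorphic coordinates $(w^1,\dots,w^k,z^1,\dots,z^q)$ in which the leaves are given by $z=\mathrm{const}$, and write $\sigma=a\,\p_{w^1}\wedge\dots\wedge\p_{w^k}$. Define $F$ on $\tilde X$ by
\[
e^F=|a|^2\det(h_{i\bar j})/\det(\omega_{\alpha\bar\beta}).
\]
Equivalently, the contraction of the volume form $dV_h$ with $\sigma\wedge\bar\sigma$ is a constant multiple of $e^F\omega^q$. The function $F$ is $L$-invariant and $dF$ is $G$-invariant. The transversal Ricci form of $\omega$ is
\begin{equation}\label{rho}
\rho=\omega+\sq\p\bp F .
\end{equation}
We shall show that $F$ descends to $X$.

For the rest of this proof, $\nabla$ denotes the transversal Levi-Civita connection of $\omega$. Let $W=W^\alpha\p_\alpha$ be a basic section of $TX/\sF$ on $X$. Its lift to $\sF^\perp$ is $L$-invariant on $\tilde X$, and so preserves $\sigma\wedge\bar\sigma$. The divergence of this lift with respect to $dV_h$ is therefore $\delta W=\nabla_\alpha W^\alpha+F_\alpha W^\alpha$. In particular
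\begin{equation}\label{div}
\int_X\delta W\,dV_h=0 .
\end{equation}

Let $h'=h|_{\sF}\oplus\omega$ on $\sF\oplus\sF^\perp$. For a complex function $u$, let $\mathcal Pu$ be the $dV_h$-divergence of the $(1,0)$-field which is $h'$-dual to $\bp u$. The operator $\mathcal P$ commutes with $G$. On $X$ it is elliptic and formally self-adjoint, and its kernel consists of the constants. The function $\mathcal PF$ is $G$-invariant and is the divergence of a vector field on $X$. So $\mathcal Pf=\mathcal PF$ has a solution $f\in C^\infty(X,\C)$. Replacing $f(x)$ by $\int_{\Pi\backslash G}f(\gamma x)\,d\gamma$, where $d\gamma$ is the invariant probability measure, we may assume that $f$ is $G$-invariant.

Put $u=F-f$ and $W^\alpha=\omega^{\alpha\bar\beta}u_{\bar\beta}$. Then $W$ is basic on $X$ and $\delta W=0$. Apply $\p_{\bar\beta}$ to this equation, commute derivatives and use \eqref{rho}. We get
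\[
\nabla_\alpha\nabla_{\bar\beta}W^\alpha+F_\alpha\nabla_{\bar\beta}W^\alpha=(\rho_{\alpha\bar\beta}-F_{\alpha\bar\beta})W^\alpha=\omega_{\alpha\bar\beta}W^\alpha .
\]
Now apply \eqref{div} to the section $\bar{W^\beta}\,\nabla_{\bar\beta}W$. Since $\nabla_{\bar\alpha}\nabla_{\bar\beta}u$ is symmetric, the result is
\[
\int_X\bigl(|\nabla^{0,1}\nabla^{0,1}u|^2_\omega+|W|^2_\omega\bigr)\,dV_h=0 .
\]
Hence $u$ is holomorphic on $\tilde X$. Its imaginary part descends to $X$ and so attains a maximum. Thus $u$ is constant, and $F$ descends to $X$.

By \eqref{div} applied to $e^{-F}W$, the functional $\psi\,\omega^q\mapsto\int_X\psi e^{-F}dV_h$ vanishes on differentials of basic $(2q-1)$-forms. It is positive on $\omega^q$, so $\sF$ is homologically orientable. By Theorem \ref{ek}(1) and \eqref{rho}, there is a transversal K\"ahler form $\omega'$ whose Ricci form is $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unif}]
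(1). The metric $h|_\sF\oplus\omega'$ on $\tilde X$ is complete and bundle-like. By the foliated Myers theorem, some compact ball $B$ meets every $L$-orbit. (For $q=0$ there is only one orbit.) Fix $x\in\tilde X$. Then $G=\bar L\cdot\{\gamma\in G:\gamma x\in B\}$, and the second factor is compact. So $G/\bar L$ is compact, and $G$ has finitely many components.

\smallskip
(2). Let $K$ be a maximal compact subgroup of $\bar L$, with Lie algebra $\fk$. By Abels' slice theorem for proper actions of connected Lie groups \cite{Ab}, there is a $K$-invariant closed submanifold $\Sigma$ with $\tilde X=\bar L\times_K\Sigma$, and $\tilde X$ is diffeomorphic to $\R^N\times\Sigma$. The manifold $\Sigma$ is compact, because $\Sigma/K=\tilde X/\bar L$ is.

The group $L$ acts trivially on $\bar\fl/\fl$. By density so does $\bar L$, and thus $[\bar\fl,\bar\fl]\subset\fl$. Since $\pi_1(K)\to\pi_1(\bar L)$ is onto, the projection $\bar\fl\to\bar\fl/(\fl+\fk)$ integrates to a homomorphism from $\bar L$ to a vector group. This homomorphism vanishes on the dense image of $L$, so $\bar\fl=\fl+\fk$.

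It follows that $\sF$ is transverse to $\Sigma$, and cuts out on $\Sigma$ the orbits of the locally free action of $\fk_0=\fk\cap\fl$. This foliation of $\Sigma$ inherits the $K$-invariant transversal K\"ahler metric $\omega'$. If $\fz$ is the center of $\fk$, then
\[
\fk_0=[\fk,\fk]\oplus\fz_0\qquad\text{for a subspace }\fz_0\subset\fz .
\]

Let $\theta$ be the $K$-equivariant $\fk_0$-valued connection form on $\Sigma$ given by orthogonal projection to the orbits, and let $\chi$ be the wedge product of its components. For a basic $(2q-1)$-form $\beta$, the structure equation gives $\beta\wedge d\chi=0$, so $\int_\Sigma d\beta\wedge\chi=0$. As $\int_\Sigma(\omega')^q\wedge\chi\neq0$, the foliation of $\Sigma$ is homologically orientable.

Let $\eta$ be the $\fz_0$-component of $\theta$. Then $d\eta$ is basic. By Theorem \ref{ek}(2), $(d\eta)^{0,2}=\bp\mu$ for a basic $(0,1)$-form $\mu$, which we may average over $K$. After replacing $\eta$ by $\eta-\mu-\bar\mu$, we may assume that $d\eta$ has type $(1,1)$. The $K$-invariant distribution $\sH=\ker\theta$ is identified with the normal bundle of the foliation, and so has a complex structure and a Hermitian metric. Transversal integrability and $(d\eta)^{2,0}=0$ give
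\begin{equation}\label{inv}
[\sH^{1,0},\sH^{1,0}]\subset\sH^{1,0}\oplus[\fk,\fk]_\C ,
\end{equation}
where a Lie algebra stands for the distribution that it spans.

For a linear map $\iota:\fz_0\to\fz$ close to the inclusion, put $\fk_\iota=[\fk,\fk]\oplus\iota(\fz_0)$. This algebra acts locally freely, with orbits complementary to $\sH$. By \eqref{inv} and $K$-invariance, $\sH^{1,0}\oplus(\fk_\iota)_\C$ is involutive. So the orbit foliation of $\fk_\iota$ is transversally holomorphic, and the metric of $\sH$ is a transversal Hermitian metric for it.

On a fixed local transversal, the induced complex structure and metric depend smoothly on $\iota$. By compactness, their Chern--Ricci form remains positive for $\iota$ near the inclusion. We can choose such an $\iota$, arbitrarily near the inclusion, whose image is the Lie algebra of a central subtorus. Then $\fk_\iota$ is the Lie algebra of a compact connected subgroup $K'\subset K$, and $\Sigma/K'$ is a Fano orbifold of dimension $q$.

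\smallskip
(3). If $X$ is simply connected, then $\bar L$ is compact. The adjoint representation of $L$ is then bounded and holomorphic, and hence trivial. So $L=\C^k$, the group $K=\bar L$ is a torus, $\Sigma=X$ and $\fz_0=\fl$.

The orthogonal projection $\eta$ is now a $\C^k$-valued form of type $(1,0)$. By the conjugate of Theorem \ref{ek}(2), we can make $d\eta$ of type $(1,1)$ by subtracting a basic $\C^k$-valued form of type $(1,0)$. With this choice $\sH$ is a complex subbundle of $TX$. Define an almost complex structure $J_\iota$ by
\[
T^{1,0}_{J_\iota}X=\sH^{1,0}\oplus\iota(\fl^{1,0}).
\]
It is integrable, by \eqref{inv} and because $K$ is abelian and preserves $\sH^{1,0}$. When $\iota$ is the inclusion, it is the given complex structure. For $\iota$ chosen as in (2), $K'$ is a compact complex torus acting holomorphically on $(X,J_\iota)$, and the quotient is a Fano orbifold.

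\smallskip
Conversely, let $\pi:X\to Z$ be a Seifert torus bundle, and let $h_Z$ be a metric on $Z$ with $\Ric(h_Z)>0$. Choose an invariant complex complement to the orbits. Let $h$ be the sum of a fixed flat metric along the orbits and of $\pi^*h_Z$ on the complement. Then $h$ is invariant and $\Ric(h)=\pi^*\Ric(h_Z)$, so condition (3) of Theorem \ref{main} holds.
\end{proof}

\section{A semi-ample tangent bundle which is not semi-positive}\label{sex}

Fix an integer $\ell\geq2$ and let
\[
Y=\bigl\{(a,b,c,e,t)\in\C^5\setminus\{0\}:\ ae=bc,\ \ b-c=t^\ell\bigr\}.
\]
Eliminating $b$ gives $ae=c^2+ct^\ell$, so $Y$ is a smooth threefold. Let $\C^*$ act with weights $(\ell,\ell,\ell,\ell,1)$, and let $X$ be the compact quotient of $Y$ by the group generated by $2\in\C^*$.

The group $SL_2(\C)$ acts on $M=\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)$ by $M\mapsto\gamma M\gamma^{T}$ and fixes $t$. This action commutes with that of $\C^*$. The map $[a:b:c:e]$ to the quadric surface gives an equivariant map
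\[
\pi=(z,w):X\to\P^1\times\P^1,\qquad z=b/a,\quad w=c/a ,
\]
with connected fibers. It is a submersion away from the diagonal. Where $a\neq0$, the functions $(a,w,t)$ are local coordinates and
\begin{equation}\label{zw}
z-w=t^\ell/a .
\end{equation}

\begin{proposition}\label{semiample}
$TX$ is semi-ample.
\end{proposition}

\begin{proof}
The function $t$ is a submersion on $Y$. Each of its level sets is identified with the set of nonzero symmetric matrices of determinant $-t^{2\ell}/4$, and is a single $SL_2(\C)$-orbit. So the vector fields of $\C^*\times SL_2(\C)$ span $TY$ where $t\neq0$, and span $\ker dt$ where $t=0$. They are $\C^*$-invariant sections of $\sO_{\P(T^*Y)}(1)$. Their common zero set is the section $[dt]$ over $\{t=0\}$.

The quotient $\P(T^*Y)/\C^*$ is a projective variety. The stabilizers have order dividing $\ell$, so $\sO(\ell)$ descends to a line bundle $H$ on it. The base locus of $H$ lies in the image of the above section, which is a curve mapping bijectively to the conic $ae=c^2$. On this curve $H$ is generated by $a\,\p_t^\ell$, $c\,\p_t^\ell$ and $e\,\p_t^\ell$, where $\p_t$ is the normal vector dual to $dt$. So $H$ is ample on its base locus.

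By the Zariski--Fujita theorem \cite{Fujita}, a line bundle on a projective variety which is ample on its base locus is semi-ample. Sections of powers of $H$ are $\C^*$-invariant sections on $\P(T^*Y)$, and these descend to $\P(T^*X)$.
\end{proof}

\begin{proposition}\label{notG}
$TX$ has no Griffiths semi-positive metric.
\end{proposition}

\begin{proof}
Suppose it has one, and give $T^*X$ the dual metric. We begin as in the treatment of ruled surfaces in \cite{Yang}. The map $z:X\to\P^1$ is a submersion with compact connected fibers. Along the fiber over a point of $\C$, the form $dz$ is a holomorphic section of the semi-negative bundle $T^*X$. Its squared norm is plurisubharmonic and hence constant, so $dz$ is parallel along that fiber by the Bochner formula. The same holds for $dw$ along the fibers of $w$.

Therefore $|dz|^2=A(z)$, $|dw|^2=C(w)$ and $\langle dz,dw\rangle=B(z,w)$ for continuous functions $A$, $C$ on $\C$ and $B$ on $\C^2$. Off the diagonal, parallelism gives $\p_wB=0$ and $\p_{\bar z}B=0$. By Riemann's extension theorem on each line, $B$ is holomorphic in $z$ and anti-holomorphic in $w$ everywhere. In particular it is smooth.

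By \eqref{zw}, $dz=dw$ along $\{t=0\}$, so $A(z)=C(z)=B(z,z)$. Thus
\[
|d(z-w)|^2=B(z,z)+B(w,w)-2\operatorname{Re}B(z,w)
\]
is a smooth non-negative function on $\C^2$ which vanishes on the diagonal. It is therefore locally $O(|z-w|^2)=O(|t|^{2\ell})$. But by \eqref{zw} it is comparable to $|t|^{2\ell-2}$ near $\{t=0\}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
By Proposition \ref{semiample}, the tangent bundle of $X\times\P^{n-3}$ is semi-ample. Its restriction to $X\times\{\mathrm{pt}\}$ has $TX$ as a quotient. By Proposition \ref{notG}, it is not Griffiths semi-positive.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{comp}]
(1). The $(0,2)$-part vanishes because $D^{0,1}=\bp$. The formulas for $R^D(\p_i,\p_{\bar j})\p_k=-(\p_{\bar j}\Gamma^p_{ki})\p_p$ and for $\nabla_{\bar\ell}T^p_{ij}=\p_{\bar\ell}T^p_{ij}$ follow from the definition of $R$. The $p$-th component of $R^D(\p_i,\p_j)\p_k$ is
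\[
\p_i\Gamma^p_{kj}-\p_j\Gamma^p_{ki}+\Gamma^q_{kj}\Gamma^p_{qi}-\Gamma^q_{ki}\Gamma^p_{qj}.
\]
The Chern curvature has no $(2,0)$-part, so
\[
\p_i\Gamma^p_{kj}=\p_k\Gamma^p_{ij}-\Gamma^q_{kj}\Gamma^p_{iq}+\Gamma^q_{ij}\Gamma^p_{kq}.
\]
Substituting this, and the same identity with $i$ and $j$ exchanged, gives
\[
\p_kT^p_{ij}+\Gamma^p_{kq}T^q_{ij}-\Gamma^q_{kj}T^p_{iq}-\Gamma^q_{ki}T^p_{qj}=\nabla_kT^p_{ij}.
\]

(2). We have $\p_kh^{p\bar q}=-\Gamma^p_{ki}h^{i\bar q}$ and $\p_{\bar\ell}h^{p\bar q}=-\bar{\Gamma^q_{\ell j}}h^{p\bar j}$. Hence
\[
\p_k\p_{\bar\ell}h^{p\bar q}=R_{k\bar\ell i}{}^ph^{i\bar q}+\Gamma^p_{ki}\bar{\Gamma^q_{\ell j}}h^{i\bar j}.
\]
Since $S$ is closed, $\p_kS_{i\bar j}=\p_iS_{k\bar j}$ and $\p_{\bar\ell}S_{i\bar j}=\p_{\bar j}S_{i\bar\ell}$. The Leibniz rule then gives
\[
\p_k\p_{\bar\ell}\bigl(h^{p\bar q}S_{p\bar q}\bigr)=h^{i\bar j}\,\Theta_{i\bar jk\bar\ell}+R_{k\bar\ell i}{}^ph^{i\bar q}S_{p\bar q},
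\]
where
\[
\Theta_{i\bar jk\bar\ell}=\p_i\p_{\bar j}S_{k\bar\ell}-\Gamma^p_{ki}\p_{\bar j}S_{p\bar\ell}-\bar{\Gamma^q_{\ell j}}\p_iS_{k\bar q}+\Gamma^p_{ki}\bar{\Gamma^q_{\ell j}}S_{p\bar q}.
\]
On the other hand, $D_iS_{k\bar\ell}=\p_iS_{k\bar\ell}-\Gamma^p_{ki}S_{p\bar\ell}$ and $D_{\bar j}S_{k\bar\ell}=\p_{\bar j}S_{k\bar\ell}-\bar{\Gamma^q_{\ell j}}S_{k\bar q}$. Therefore
\[
\Theta_{i\bar jk\bar\ell}=D_{\bar j}D_iS_{k\bar\ell}+(\p_{\bar j}\Gamma^p_{ki})S_{p\bar\ell}=D_iD_{\bar j}S_{k\bar\ell}+(\p_i\bar{\Gamma^q_{\ell j}})S_{k\bar q}.
\]
Averaging these two expressions and contracting with $h^{i\bar j}$ proves (2).
\end{proof}

\end{document}
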